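\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cnd}{Condition}[section]
\newcommand{\ex}{\operatorname{E}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Minimax decompounding on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an isotropic compound Poisson process on a compact symmetric space of dimension $d$ and rank $r$ is observed at a fixed time step. We determine the minimax rate for estimation of its jump density in mean integrated square error over a Sobolev ball of smoothness $s$, for every such space and every $s>0$. The rate is $n^{-2s/(2s+r)}$ if $s$ exceeds a critical index, which equals $d/2-r$ for spaces of compact type, and it is slower otherwise. This closes a gap left open by Kennerland. We also find the intensity at which identifiability is lost for jumps that are not inverse invariant, and the minimax rates in the presence of a Brownian component.
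\end{abstract}

\section{Introduction}

Many random motions consist of sudden displacements occurring at Poisson times. When the state is a direction, an orientation or a subspace, the motion takes place on a sphere, a rotation group or a Grassmannian, all of which are compact symmetric spaces. A standard example is the direction of a wave crossing a scattering medium, see \cite{said}. The probabilistic theory of such processes is developed in \cite{applebaum,gangolli}. If the process is recorded only at a fixed time step, the individual jumps are hidden, and recovery of their distribution is known as decompounding.

Let $(G,K)$ be a symmetric pair with $G$ compact and connected. Equip $M=G/K$ with the metric induced by an inner product on the Lie algebra of $G$ that is invariant under $G$ and under the involution. We write $o=eK$ for the origin, $d\geq1$ for the dimension, $r$ for the rank, $dx$ for the volume normalised to one and $\|\cdot\|$ for the norm of $L^2(M)$. Measures on $M$ that are $K$-invariant are convolved by lifting them to $G$. A compound Poisson process with intensity $\lambda$ and $K$-invariant jump density $f$ has at time one the law
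\begin{equation}\label{law}
P_{\lambda,f}=e^{-\lambda}\sum_{j\geq0}\frac{\lambda^j}{j!}f^{*j},
\end{equation}
where $f^{*0}$ is the unit mass at $o$. We observe an i.i.d.\ sample $Y_1,\ldots,Y_n$ from this law and wish to estimate $f$.

Let $\phi_\omega$, $\omega\in\Omega$, be the spherical functions of $M$ and $d_\omega$ the dimensions of the corresponding representations. One has $|\phi_\omega|\leq\phi_\omega(o)=1$ and $-\Delta\phi_\omega=\kappa_\omega\phi_\omega$, and the functions $d_\omega^{1/2}\phi_\omega$ form an orthonormal basis of the $K$-invariant part of $L^2(M)$, see \cite{helgason2}. The transform $\hat f(\omega)=\int f\bar\phi_\omega\,dx$ turns convolutions into products. In terms of the L\'evy density $\rho=\lambda f$, formula \eqref{law} becomes
\begin{equation}\label{lk}
\hat P_{\lambda,f}(\omega)=\exp(\hat\rho(\omega)-\lambda).
\end{equation}

On the real line decompounding was studied in \cite{buchmann} for the jump distribution and in \cite{vanes} for its density. Said, Lageman, Le Bihan and Manton \cite{said} carried the problem over to compact Lie groups and obtained consistent estimators. The closest work to ours is that of Kennerland \cite{kennerland}, who considered the model \eqref{law}. For inverse invariant densities of Sobolev smoothness $s$ he constructed an estimator with mean integrated square error of order $n^{-2s/(2s+d)}$. He also proved the lower bound $n^{-2s/(2s+r)}$ for estimation of a $K$-invariant density. The two bounds agree only when $r=d$, that is, on flat tori. He left open whether the lower bound is exact for decompounding when $r<d$, and which estimator is minimax in that case. For direct observations from a density invariant under a group action, a rate depending on the dimension of the orbit space, which here is $r$, is given by Tahmasebi and Jegelka \cite[Theorem 5]{tj}.

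We answer both of Kennerland's questions. The universal cover of $M$ is a product of $\mathbb{R}^z$ and irreducible compact symmetric spaces. Let $\ell$ be the number of two-dimensional spheres among these factors, and put
\[
s_*=\frac{d+z}{2}-r\geq0.
\]
We show that the minimax rate is
\begin{equation}\label{rate}
R_n=\begin{cases}
n^{-2s/(2s+r)}, & s>s_*,\\[2pt]
\bigl(n^{-1}(\log n)^{(\ell+1)/2}\bigr)^{2s/(2s+r)}, & s=s_*,\\[2pt]
\bigl(n^{-1}(\log n)^{\ell/2}\bigr)^{4s/(2s+d+z)}, & s<s_*.
\end{cases}
\end{equation}
Thus the lower bound of \cite{kennerland} is exact precisely when $s>s_*$, and the upper bound is never exact when $r<d$. For example, $s_*=d/2-1$ on the sphere $S^d$ with $d\geq2$, and $s_*=(m-1)^2/2$ for conjugation invariant jumps on $SU(m)$.

Two things are needed to reach this rate. First, the observations equal to $o$ have to be treated separately, as are the zero observations in \cite{vanes}. Second, the variance of a spectral estimator has to be controlled for unbounded densities. It is known that unboundedness can slow down $L^2$ rates, see \cite{birge}. Here the effect comes from singular orbits of $K$, and we measure it by restricting functions to a maximal flat torus in $M$. The same torus supplies the least favourable density.

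Section \ref{sec-upper} introduces the estimators and gives the upper bounds. The matching lower bound is stated in Section \ref{sec-lower}. Section \ref{sec-brown} adds a Brownian component to the model. Section \ref{sec-proofs} contains the proofs.

\section{Estimation of $\lambda$ and $f$}\label{sec-upper}

We begin with the assumptions. For a $K$-invariant function $u$ set
\[
\|u\|_s^2=\sum_\omega d_\omega(1+\kappa_\omega)^s|\hat u(\omega)|^2.
\]

\begin{cnd}\label{cf}
The function $f$ is a $K$-invariant probability density with $\|f\|_s\leq L$, where $s>0$ and $L>1$.
\end{cnd}
The uniform density has norm one, so $L>1$ only excludes a trivial class. We do not assume that $f$ is bounded.

\begin{cnd}\label{cl}
The intensity satisfies $\lambda_0\leq\lambda\leq\Lambda$, where $0<\lambda_0\leq\Lambda<\infty$.
\end{cnd}
The choice $\lambda_0=\Lambda$ corresponds to a known intensity.

\begin{cnd}\label{ci}
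The density $f$ is inverse invariant: $f\circ\iota=f$, where $\iota$ is the geodesic symmetry of $M$ at $o$.
\end{cnd}
Since $\phi_\omega\circ\iota=\bar\phi_\omega$, this says that all $\hat f(\omega)$ are real. The condition is imposed in \cite{kennerland,said}, and it holds automatically on spheres of dimension at least two. We remove it at the end of this section.

Throughout, $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to constants that depend only on the pair $(G,K)$, the metric and the constants in the conditions. Statements involving $n$ are meant for all sufficiently large $n$.

It is natural to invert the empirical version of \eqref{lk}. However, every $\phi_\omega$ equals one at $o$. The random number $n_0$ of observations equal to $o$ would therefore contribute an error of order $n^{-1/2}$ to every coefficient, and up to frequency $N$ these errors add up to a variance of order $N^d/n$. We use $n_0$ to estimate $\lambda$ instead. Let $\tilde\lambda$ be the point of $[\lambda_0,\Lambda]$ nearest to $-\log(n_0/n)$, with $\tilde\lambda=\Lambda$ if $n_0=0$. The quantity $\gamma_\omega=e^{\hat\rho(\omega)}-1$ is then estimated by
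\[
\tilde\gamma_\omega=e^{\tilde\lambda}Z_\omega,\qquad Z_\omega=\frac1n\sum_{j=1}^n\bar\phi_\omega(Y_j)1_{\{Y_j\neq o\}}.
\]
Taking a truncated logarithm, we define
\begin{equation}\label{est}
\tilde f_n=\frac1{\tilde\lambda}\sum_{\kappa_\omega\leq N^2}d_\omega\log\bigl(\max\{1+\Re\tilde\gamma_\omega,e^{-\Lambda}\}\bigr)\phi_\omega.
\end{equation}
This function is real-valued, because conjugate spherical functions receive the same real coefficient.

\begin{cnd}\label{cn}
The cut-off is $N=R_n^{-1/(2s)}$, with $R_n$ as in \eqref{rate}.
\end{cnd}
This choice requires knowledge of $s$. Adaptation to $s$ is not considered here.

\begin{thm}\label{upper}
Let Conditions \ref{cf}--\ref{cn} hold. Then, uniformly in $\lambda$ and $f$,
\[
\ex(\tilde\lambda-\lambda)^2\lesssim n^{-1},\qquad \ex\|\tilde f_n-f\|^2\lesssim R_n.
\]
\end{thm}

Without Condition \ref{ci}, formula \eqref{lk} determines $\hat\rho(\omega)$ only modulo $2\pi i$. On the real line this ambiguity is removed by continuity in the frequency, but $\Omega$ is discrete. Let $\mathcal Q$ be the set of nonzero real-valued functions of the form
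\[
Q=2\pi i\sum_\omega j_\omega d_\omega\phi_\omega,
\]
where the $j_\omega$ are integers and only finitely many are nonzero. Put
\[
\lambda_*=\frac12\inf_{Q\in\mathcal Q}\int|Q|\,dx,
\]
with $\lambda_*=\infty$ if $\mathcal Q$ is empty. Since $\int|Q|\geq|\hat Q(\omega)|$, we always have $\lambda_*\geq\pi$.

\begin{thm}\label{alias}
Let Conditions \ref{cf} and \ref{cl} hold. If $\Lambda<\lambda_*$, then there is an estimator $\check f_n$ with $\ex\|\check f_n-f\|^2\lesssim R_n$, uniformly in $\lambda$ and $f$. If $\Lambda>\lambda_*$, then there are two distinct smooth $K$-invariant densities $f,f'$ with $P_{\Lambda,f}=P_{\Lambda,f'}$, so that no consistent estimator exists once $L$ is large enough.
\end{thm}

On the circle $\lambda_*=4$. Indeed, there $Q$ is $4\pi$ times a sine polynomial with integer coefficients. If its degree is $m$, integration against the sign of $\sin mx$ gives $\int|Q|\geq8$, and equality holds for $Q=4\pi\sin x$.

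\section{Lower bound for estimation of $f$}\label{sec-lower}

The next result shows that the rate in Theorems \ref{upper} and \ref{alias} cannot be improved, logarithmic factors included, even if the intensity is known.

\begin{thm}\label{lower}
Fix $\lambda>0$ and let $\mathcal F$ be the class of densities satisfying Conditions \ref{cf} and \ref{ci}. Then
\[
\inf_{f_n}\sup_{f\in\mathcal F}\ex\|f_n-f\|^2\gtrsim R_n,
\]
where $f_n$ ranges over all estimators based on $Y_1,\ldots,Y_n$. The same bound holds for estimators based on an i.i.d.\ sample of size $n$ from $f$ itself.
\end{thm}

For direct observations the bound is attained by the projection estimator, by Lemma \ref{variance} below. Hence decompounding is exactly as hard, in order of magnitude, as direct estimation of an invariant density. In particular, the rate in \cite{tj} given by the dimension of the orbit space does not hold uniformly over a Sobolev ball when $s\leq s_*$.

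The slower rates are caused by unbounded densities only. Under a uniform bound on $f$, the estimator \eqref{est} with $N=n^{1/(2s+r)}$ has risk $O(n^{-2s/(2s+r)})$ for every $s>0$; see the end of the proof of Theorem \ref{upper}.

\section{Estimation of $\sigma^2$, $\lambda$ and $f$}\label{sec-brown}

We now add a Brownian component with generator $\sigma^2\Delta/2$ and unknown $\sigma$. The law $P$ of an observation is then given by
\begin{equation}\label{lk2}
\hat P(\omega)=\exp\bigl(-\sigma^2\kappa_\omega/2-\lambda+\hat\rho(\omega)\bigr).
\end{equation}

\begin{cnd}\label{cs}
We have $0\leq\sigma\leq\bar\sigma$ with $\bar\sigma>0$, and $\lambda_0<\Lambda$.
\end{cnd}

For $\sigma>0$ there is no atom at $o$. We follow the spectral method used on the line in \cite{belomestny,gugushvili}, where the parameters are read off from weighted averages of a truncated empirical logarithm at high frequencies. In this section $N^2=(\log n)/(2\bar\sigma^2)$. Put $t_n=e^{-2\Lambda}n^{-1/4}$ and
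\[
\Psi_\omega=\log\max\Bigl\{t_n,\frac1n\sum_{j=1}^n\Re\phi_\omega(Y_j)\Bigr\}.
\]
Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ denote averages with weights proportional to $d_\omega$ over the shells $N^2/4<\kappa_\omega\leq N^2/2$ and $3N^2/4<\kappa_\omega\leq N^2$, respectively. Define
\begin{gather*}
\sigma_n^2=2\,\frac{\langle\Psi\rangle_1-\langle\Psi\rangle_2}{\langle\kappa\rangle_2-\langle\kappa\rangle_1},\qquad
\lambda_n=-\langle\Psi\rangle_1-\frac{\sigma_n^2}{2}\langle\kappa\rangle_1,\\
\rho_n=\sum_{\kappa_\omega\leq N^2}d_\omega\Bigl(\Psi_\omega+\frac{\sigma_n^2\kappa_\omega}{2}+\lambda_n\Bigr)\phi_\omega,\qquad
f_n^B=\frac{\rho_n}{\max\{\lambda_n,\lambda_0\}}.
\end{gather*}

\begin{thm}\label{brown}
In the model \eqref{lk2}, uniformly under Conditions \ref{cf}--\ref{ci} and \ref{cs},
\begin{gather*}
\ex(\sigma_n^2-\sigma^2)^2\lesssim(\log n)^{-s-d/2-2},\qquad
\ex(\lambda_n-\lambda)^2\lesssim(\log n)^{-s-d/2},\\
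\ex\|f_n^B-f\|^2\lesssim(\log n)^{-s}.
\end{gather*}
Each of the three rates is minimax optimal over this class.
\end{thm}

In contrast with \eqref{rate}, these rates do not involve the rank and have no change of regime.

\section{Proofs}\label{sec-proofs}

We first recall the facts from geometry that we use. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the decomposition given by the involution, and let $\mathfrak a\subset\mathfrak p$ be maximal abelian. Then $A=\exp(\mathfrak a)o$ is a flat torus of dimension $r$, and $M=KA$. We write $A$ additively as a quotient of $\mathfrak a$, with Haar probability measure $da$. The positive restricted roots $\alpha$ have multiplicities $m_\alpha$ with sum $d-r$, and they span a space of dimension $r-z$. The functions $|\sin\alpha(a)|$ are well defined on $A$. Put
\[
\delta(a)=\prod_\alpha|\sin\alpha(a)|^{m_\alpha},\qquad
\delta_h(a)=\prod_\alpha(|\sin\alpha(a)|+h)^{m_\alpha}.
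\]
Weyl's integration formula states that for $K$-invariant $F\geq0$
\begin{equation}\label{weyl}
\int_MF\,dx=c_M\int_AF\delta\,da,
\end{equation}
see \cite[Chapter I, \S5]{helgason2}; a flat factor does not alter the formula. There is an orthogonal decomposition $\mathfrak k=\mathfrak k_0\oplus\bigoplus_\alpha\mathfrak k_\alpha$ with $\dim\mathfrak k_\alpha=m_\alpha$, such that for $X=X_0+\sum X_\alpha\in\mathfrak k$ the curve $t\mapsto\exp(tX)a$ has constant speed
\begin{equation}\label{speed}
\Bigl(\sum_\alpha\sin^2\alpha(a)\,|X_\alpha|^2\Bigr)^{1/2},
\end{equation}
see \cite[Chapter VII]{helgason1}.

Since $M$ has nonnegative Ricci curvature, the Li--Yau inequality \cite{liyau} gives, for every finite nonnegative measure $g$,
\begin{equation}\label{harnack}
e^{t\Delta}g(x)\leq2^{d/2}e^{\dist(x,y)^2/(4t)}\,e^{2t\Delta}g(y).
\end{equation}
The heat kernel satisfies $p_t(x,y)\gtrsim t^{-d/2}$ if $t\leq1$ and $\dist(x,y)\leq2\sqrt t$. Finally, $\sum_{\kappa_\omega\leq N^2}d_\omega$ is the eigenvalue counting function of $M$, so by Weyl's law it is asymptotic to a positive multiple of $N^d$.

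The symmetry $\iota$ commutes with the action of $K$, so the compact group $\bar K=K\times\{1,\iota\}$ acts on $M$ by isometries. Define
\[
T(x,h)=\{y:\dist(y,\bar Kx)<h\},
\]
and let $v_h(x)$ be the volume of this tube. Let $b_h(x)$ be the Haar probability of $\{k\in\bar K:\dist(kx,x)<h\}$. Below, $U$ ranges over the unit ball of $\mathfrak a$.

\begin{lem}\label{geometry}
For $0<h\leq1$, $a\in A$ and $x\in M$:
\begin{enumerate}
\item[(a)] $\delta_h(a)\lesssim\int\delta(a+hU)\,dU$;
\item[(b)] $b_h(a)\gtrsim h^{d-r}/\delta_h(a)$;
\item[(c)] $v_h(x)b_h(x)\lesssim h^d$, and hence $v_h(a)\lesssim h^r\delta_h(a)\lesssim h^r$;
\item[(d)] if $h\leq1/5$, then $\int_{A\cap T(x,2h)}da\lesssim h^r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For each $\alpha$, the set of $U$ with $|\sin\alpha(a+hU)|<\eta h$ has measure $O(\eta)$, uniformly in $a$ and $h$. For a small fixed $\eta$, at least half of the ball lies outside all these sets. There
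\[
|\sin\alpha(a)|+h\leq|\sin\alpha(a+hU)|+(|\alpha|+1)h\lesssim|\sin\alpha(a+hU)|.
\]

(b) Let $|X_0|\leq c$ and $|X_\alpha|\leq ch/(|\sin\alpha(a)|+h)$, with $c$ a small constant. By \eqref{speed}, $\dist(\exp(X)a,a)<h$. The exponential map is a diffeomorphism near zero, so these elements form a set of Haar measure $\gtrsim h^{d-r}/\delta_h(a)$.

(c) The integral over $y\in M$ of the Haar measure of $\{k:\dist(y,kx)<2h\}$ is the volume of a ball of radius $2h$. For $y\in T(x,h)$ this set contains a translate of $\{k:\dist(kx,x)<h\}$. This gives the first inequality, and the second follows from (b).

(d) Put $E=A\cap T(x,2h)$. For $a\in E$ we have $a+hU\in T(x,3h)$, so (a) and \eqref{weyl} give $\int_E\delta_h\,da\lesssim v_{3h}(x)$. For $a\in E$ we also have $v_{3h}(x)\leq v_{5h}(a)\lesssim h^r\delta_h(a)$, by (c). Integrating the last inequality over $E$ and cancelling $v_{3h}(x)$ proves the claim.
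\end{proof}

The critical index enters through the following integral.

\begin{lem}\label{Jlemma}
For $0<h\leq1$,
\[
J(h):=\int_A\frac{da}{\delta_h(a)}\asymp h^{-2s_*}\log^\ell(2/h).
\]
\end{lem}

\begin{proof}
The space $\mathfrak a$ is the orthogonal sum of the common kernel of the roots and of subspaces corresponding to the irreducible components of the root system. The integral over $A$ is bounded above and below by constant multiples of integrals over products of balls in these subspaces. It therefore suffices to treat one component, of rank $p$ and total multiplicity $m$, say.

If $m=1$, then $p=1$, the corresponding factor is a two-sphere, and the integral is of order $\log(2/h)$. We show that in all other cases it is of order $h^{p-m}$. This proves the lemma, because the numbers $m-p$ add up to $(d-r)-(r-z)=2s_*$.

The ball of radius $h$ gives the lower bound. For the upper bound, fix $a$ and choose positive roots $\alpha_1,\ldots,\alpha_p$ successively, with $\alpha_j$ minimising $|\sin\alpha(a)|$ among the roots outside the span $W_{j-1}$ of $\alpha_1,\ldots,\alpha_{j-1}$. Put $y_j=|\sin\alpha_j(a)|+h$, so that $y_1\leq\cdots\leq y_p$. Let $n_j\geq1$ be the total multiplicity of the positive roots in $W_j\setminus W_{j-1}$. Then $\sum n_j=m$, and the integrand is at most $\prod y_j^{-n_j}$.

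We claim that $n_p\geq2$. For $p=1$ this is the assumption $m>1$. Suppose that $p\geq2$ and $n_p=1$, so that $\pm\alpha_p$ are the only roots outside $W_{p-1}$. The reflection of $\alpha_p$ in a root $\alpha\in W_{p-1}$ is a root congruent to $\alpha_p$ modulo $W_{p-1}$, and so equals $\alpha_p$. Thus $\alpha_p$ is orthogonal to all such $\alpha$, which contradicts irreducibility.

If $p\geq2$, then $y_p^{-1/2}\leq\prod_{j<p}y_j^{-1/(2p-2)}$. Consequently, for every $p$ the integrand is at most $\prod y_j^{-e_j}$, with exponents $e_j>1$ whose sum is $m$. In the linear coordinates $\alpha_1,\ldots,\alpha_p$, the integral of this product over a ball is $\lesssim\prod h^{1-e_j}=h^{p-m}$. There are only finitely many possible sequences $\alpha_1,\ldots,\alpha_p$, and we sum over them.
\end{proof}

For $N\geq2$ define
\[
V(N)=\begin{cases}
N^r,&s>s_*,\\
N^r(\log N)^{(\ell+1)/2},&s=s_*,\\
N^{r+s_*-s}(\log N)^{\ell/2},&s<s_*.
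\end{cases}
\]
Lemma \ref{Jlemma} gives
\begin{equation}\label{Vsum}
\sum_{1\leq2^j\leq N}4^{-js}J(2^{-j})\asymp\int_{1/N}^1u^{2s-1}J(u)\,du\asymp N^{-2r}V(N)^2.
\end{equation}
Since $r+s_*=(d+z)/2$, under Condition \ref{cn} we have
\begin{equation}\label{balance}
V(N)/n\asymp N^{-2s}=R_n.
\end{equation}

\begin{lem}\label{variance}
Let $e_N=\sum_{\kappa_\omega\leq N^2}d_\omega|\phi_\omega|^2$ with $N\geq2$. Then $\int e_N\,dx\lesssim N^r$, and every $K$-invariant function $q$ satisfies
\[
\int|q|\,e_N\,dx\lesssim V(N)\|q\|_s.
\]
\end{lem}

\begin{proof}
Let $h\leq1$, and let $u$ be a linear combination of the $\phi_\omega$ with $\kappa_\omega\leq h^{-2}$. Then $u=e^{h^2\Delta}g$ with $g$ invariant under $K$ and $\|g\|\leq e\|u\|$. The function $w=e^{2h^2\Delta}|g|$ is $K$-invariant, $\|w\|\lesssim\|u\|$, and $|u(a)|\lesssim w(a+hU)$ by \eqref{harnack}. Lemma \ref{geometry}(a) yields
\[
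|u(a)|^2\delta_h(a)\lesssim\int(w^2\delta)(a+hU)\,dU.
\]
The right-hand side is $\lesssim h^{-r}\int_Aw^2\delta\,da$, and its integral over $a$ is $\lesssim\int_Aw^2\delta\,da$. By \eqref{weyl},
\begin{equation}\label{nik}
|u(a)|^2\lesssim\frac{\|u\|^2}{h^r\delta_h(a)},\qquad\int_A|u|^2\delta_h\,da\lesssim\|u\|^2.
\end{equation}
Now $e_N(a)$ is the maximum of $|u(a)|^2$ over such $u$ with $h=1/N$ and $\|u\|=1$. Hence $e_N\lesssim N^r/\delta_{1/N}$ on $A$. As $\delta\leq\delta_{1/N}$, the first assertion follows from \eqref{weyl}.

Let $2^m\leq N<2^{m+1}$ and write $q=q_0+\cdots+q_m+q_\infty$. Here $q_0$ contains the frequencies $\kappa_\omega\leq1$, $q_j$ those with $4^{j-1}<\kappa_\omega\leq4^j$, and $q_\infty$ the rest. By \eqref{weyl}, the Cauchy--Schwarz inequality and \eqref{nik} with $h=2^{-j}$,
\[
\int|q_j|e_N\,dx\lesssim N^r\int_A|q_j|\,da\lesssim N^r\|q_j\|J(2^{-j})^{1/2}.
\]
Similarly,
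\[
\int|q_\infty|e_N\,dx\lesssim N^r\|q_\infty\|\Bigl(\int_A\frac{\delta}{\delta_{1/N}^2}\,da\Bigr)^{1/2}\lesssim N^r\|q_\infty\|J(2^{-m})^{1/2}.
\]
We have $\sum_{j\leq m}4^{js}\|q_j\|^2+4^{ms}\|q_\infty\|^2\lesssim\|q\|_s^2$. The Cauchy--Schwarz inequality in $j$ and \eqref{Vsum} complete the proof.
\end{proof}

The last lemma provides the ingredients for the lower bound. Its first step is the usual construction of an extremal function as a Bessel potential, applied to the uniform measure on $A$.

\begin{lem}\label{tubes}
For all sufficiently small $h$ there exist a $\bar K$-invariant function $\xi>0$ and disjoint tubes $T_i=T(x_i,h)$, of total volume at most $1/2$, such that
\[
\|\xi\|_s\lesssim1,\qquad\sum_i\inf_{T_i}\xi\gtrsim V(1/h).
\]
Moreover, with $v_i=v_h(x_i)$, there are $\bar K$-invariant probability densities $\zeta_i$ supported in $T_i$ such that $v_i^{-1}\leq\|\zeta_i\|^2\lesssim v_i^{-1}$ and, for all real $c_i$,
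\begin{equation}\label{bumps}
\Bigl\|\sum_ic_i\zeta_i\Bigr\|_s^2\lesssim h^{-2s}\sum_ic_i^2/v_i.
\end{equation}
\end{lem}

\begin{proof}
Let $\nu$ be the law of $ka$, where $k$ and $a$ are independent and uniform on $\bar K$ and $A$. Put
\[
I(t)=\int e^{t\Delta}\nu\,d\nu=\sum_\omega d_\omega e^{-t\kappa_\omega}|\hat\nu(\omega)|^2=\int_A\int_A\int_{\bar K}p_t(a',ka)\,dk\,da'\,da.
\]
For $t=u^2\leq1$, restrict the last integral to $\dist(a',a)\leq u$ and $\dist(ka,a)<u$. The heat kernel bound and Lemma \ref{geometry}(b) give
\[
I(u^2)\gtrsim u^{r-d}\int_Ab_u\,da\gtrsim J(u).
\]
By \eqref{Vsum},
\begin{equation}\label{Theta}
\Theta:=\int_{h^2}^1t^{s-1}I(t)\,dt\gtrsim h^{2r}V(1/h)^2.
\end{equation}
Define
\[
\xi=\Theta^{-1/2}\int_{h^2}^1t^{s-1}e^{2t\Delta}\nu\,dt.
\]
Then $\hat\xi(\omega)=\Theta^{-1/2}B_\omega\hat\nu(\omega)$, where $B_\omega=\int_{h^2}^1t^{s-1}e^{-2t\kappa_\omega}dt$. We have $(1+\kappa_\omega)^sB_\omega\leq e\Gamma(s)$ and $\sum d_\omega B_\omega|\hat\nu(\omega)|^2\leq\Theta$. Therefore $\|\xi\|_s^2\leq e\Gamma(s)$.

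Choose a maximal family of points $x_i$ whose $\bar K$-orbits are at mutual distance at least $2h$. The tubes $T_i$ are disjoint, and the tubes $T(x_i,2h)$ cover $M$. If $x\in T(x_i,2h)$ and $y\in T_i$, then the orbits of $x$ and $y$ are within distance $3h$. By invariance and \eqref{harnack}, $e^{t\Delta}\nu(x)\lesssim e^{2t\Delta}\nu(y)$ for $t\geq h^2$. Using Lemma \ref{geometry}(d), we obtain
\[
\Theta^{1/2}=\Theta^{-1/2}\int_M\int_{h^2}^1t^{s-1}e^{t\Delta}\nu\,dt\,d\nu
\lesssim\sum_i\nu(T(x_i,2h))\inf_{T_i}\xi\lesssim h^r\sum_i\inf_{T_i}\xi.
\]
Together with \eqref{Theta}, this gives the required bound on the sum. For small $h$ all $v_i$ are at most $1/6$, by Lemma \ref{geometry}(c). We can then split the tubes into at most three groups, each of volume at most $1/2$. We keep the group with the largest sum.

Take a smooth function $\chi\geq0$ that equals one near zero and vanishes on $[1/5,\infty)$. Set
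\[
\zeta_i(y)=C_h\int_{\bar K}\chi\bigl(\dist(y,kx_i)^2/h^2\bigr)\,dk,
\]
where $C_h\asymp h^{-d}$ normalises the integral to one. For a given $y$, only those $k$ with $\dist(y,kx_i)<h/2$ contribute. They lie in a translate of $\{k:\dist(kx_i,x_i)<h\}$, which has measure $b_h(x_i)\lesssim h^d/v_i$. Hence, for each fixed integer $j\geq0$,
\[
|(1-\Delta)^j\zeta_i|\lesssim h^{-2j}v_i^{-1}1_{T_i}.
\]
This gives $\|\zeta_i\|^2\lesssim v_i^{-1}$, and $\|\zeta_i\|^2\geq v_i^{-1}$ follows from the Cauchy--Schwarz inequality. Since the supports are disjoint, \eqref{bumps} holds with $s$ replaced by $0$ or by any fixed even integer. H\"older's inequality on the spectral side gives it for $s$ itself.
\end{proof}

We now prove the theorems.

\begin{proof}[Proof of Theorem \ref{upper}]
The variable $n_0$ is binomial with success probability $e^{-\lambda}$, and $|e^{-\tilde\lambda}-e^{-\lambda}|\leq|n_0/n-e^{-\lambda}|$. Therefore $\ex(\tilde\lambda-\lambda)^2\lesssim n^{-1}$.

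Let $q=e^{-\lambda}\sum_{j\geq1}\lambda^jf^{*j}/j!$ be the absolutely continuous part of \eqref{law}. Then $\ex Z_\omega=\hat q(\omega)=e^{-\lambda}\gamma_\omega$. Since $|\hat\rho(\omega)|\leq\Lambda$, we have $|\gamma_\omega|\lesssim|\hat f(\omega)|$, and so $\|q\|_s\lesssim1$. Furthermore,
\[
|\tilde\gamma_\omega-\gamma_\omega|\lesssim|Z_\omega-\ex Z_\omega|+|\gamma_\omega||\tilde\lambda-\lambda|,\qquad
\ex|Z_\omega-\ex Z_\omega|^2\leq\frac1n\int|\phi_\omega|^2q\,dx.
\]
By Lemma \ref{variance} and \eqref{balance},
\begin{align}
\ex\sum_{\kappa_\omega\leq N^2}d_\omega|\tilde\gamma_\omega-\gamma_\omega|^2+\sum_{\kappa_\omega>N^2}d_\omega|\gamma_\omega|^2
&\lesssim\frac1n\Bigl(1+\int qe_N\,dx\Bigr)+N^{-2s}\notag\\
&\lesssim R_n.\label{gammarisk}
\end{align}
Condition \ref{ci} has not been used so far. Under it $1+\gamma_\omega$ is real and at least $e^{-\Lambda}$. The logarithm in \eqref{est} therefore differs from $\hat\rho(\omega)$ by at most $e^\Lambda|\tilde\gamma_\omega-\gamma_\omega|$. By Parseval's identity and \eqref{gammarisk}, $\ex\|\tilde\lambda\tilde f_n-\rho\|^2\lesssim R_n$. The theorem follows from
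\begin{equation}\label{normalise}
\|\tilde f_n-f\|\leq\lambda_0^{-1}\bigl(\|\tilde\lambda\tilde f_n-\rho\|+L|\tilde\lambda-\lambda|\bigr).
\end{equation}
If $f$ is bounded by a fixed constant, then so is $q$, and $\int qe_N\,dx\lesssim N^r$. This justifies the last remark of Section \ref{sec-lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alias}]
Let $\mathcal D$ be the set of functions $\rho=\lambda f$ allowed by Conditions \ref{cf} and \ref{cl}. It is compact in $L^2(M)$. The map
\[
\Phi(\rho)=\sum_\omega d_\omega\bigl(e^{\hat\rho(\omega)}-1\bigr)\phi_\omega
\]
is Lipschitz on $\mathcal D$.

Suppose that $\Lambda<\lambda_*$. If $\Phi(\rho)=\Phi(\rho')$, then all coefficients of $Q=\rho-\rho'$ lie in $2\pi i\mathbb Z$. As $Q\in L^2(M)$, only finitely many are nonzero. Since $\int|Q|\leq2\Lambda<2\lambda_*$, it follows that $Q=0$. Thus $\Phi$ is injective on $\mathcal D$.

By compactness there is $\eta>0$ such that $\|\Phi(\rho)-\Phi(\rho')\|\leq\eta$ implies $\|\rho-\rho'\|\leq1$. In that case $|\hat\rho(\omega)-\hat\rho'(\omega)|\leq1$ for every $\omega$, and hence
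\[
|\hat\rho(\omega)-\hat\rho'(\omega)|\lesssim|e^{\hat\rho(\omega)}-e^{\hat\rho'(\omega)}|.
\]
In the opposite case $\|\rho-\rho'\|\leq2\Lambda L\eta^{-1}\|\Phi(\rho)-\Phi(\rho')\|$. So $\|\rho-\rho'\|\lesssim\|\Phi(\rho)-\Phi(\rho')\|$ on all of $\mathcal D$.

Put $\tilde\Phi=\sum_{\kappa_\omega\leq N^2}d_\omega\tilde\gamma_\omega\phi_\omega$, with $N$ as in Condition \ref{cn}. Let $\check\rho$ be a measurable minimiser of $\|\Phi(\cdot)-\tilde\Phi\|$ over $\mathcal D$, and set $\check f_n=\check\rho/\int\check\rho$. Then
\[
\|\check f_n-f\|\lesssim\|\check\rho-\rho\|\lesssim\|\Phi(\check\rho)-\Phi(\rho)\|\leq2\|\tilde\Phi-\Phi(\rho)\|,
\]
and \eqref{gammarisk} gives the first assertion.

Now let $\Lambda>\lambda_*$ and choose $Q\in\mathcal Q$ with $\int|Q|<2\Lambda$. The number $\int Q$ is both real and purely imaginary, so it is zero. For small $\eta>0$ the functions $(\sqrt{Q^2+\eta}\pm Q)/(2\Lambda)$ are smooth and positive, and they have the same integral, which is less than one. Adding one constant to both produces densities $f,f'$ with $\Lambda(f-f')=Q$. By \eqref{lk}, $P_{\Lambda,f}=P_{\Lambda,f'}$.
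\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We use Assouad's method, see \cite[Chapter 2]{tsybakov}. Apply Lemma \ref{tubes} with $h=1/N$ and $N$ as in Condition \ref{cn}. By \eqref{balance} we can choose numbers $0<F_i\leq\inf_{T_i}\xi$ with
\[
\sum_iF_i\asymp nh^{2s}.
\]
Put $\beta_i=(F_iv_i/n)^{1/2}$. For a binary vector $\tau=(\tau_i)$ and a small constant $\varepsilon>0$, define
\[
g_\tau=\varepsilon\xi+\varepsilon\sum_i\tau_i\beta_i\zeta_i,\qquad f_\tau=1+g_\tau-\int g_\tau\,dx.
\]
By \eqref{bumps}, $\int g_\tau\leq\|g_\tau\|_s\lesssim\varepsilon$. Hence, for small $\varepsilon$, we have $f_\tau\geq1/2+\varepsilon\xi$ and $\|f_\tau\|_s\leq L$. As $f_\tau$ is $\bar K$-invariant and integrates to one, it belongs to $\mathcal F$.

Suppose that $\tau$ and $\tau'$ differ only in coordinate $i$. Then $f_\tau-f_{\tau'}=\pm\varepsilon\beta_i(\zeta_i-1)$, and
\[
H^2:=\int\bigl(\sqrt{f_\tau}-\sqrt{f_{\tau'}}\bigr)^2dx
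\lesssim\varepsilon^2\beta_i^2\Bigl(\frac{\|\zeta_i\|^2}{\varepsilon F_i}+1\Bigr)\lesssim\frac\varepsilon n.
\]
Here we used $F_iv_i\leq\int\xi\lesssim1$. The sample $Y_1,\ldots,Y_n$ can be generated from a Poisson process on $[0,n]\times M$ with intensity $\lambda f$, using additional randomness that does not depend on $f$. The Hellinger affinity of the Poisson processes corresponding to $f_\tau$ and $f_{\tau'}$ is $\exp(-n\lambda H^2/2)$. So the total variation distance between the laws of the two samples is at most $(n\lambda H^2)^{1/2}$. For direct observations it is at most $(nH^2)^{1/2}$. In both cases it is at most $1/2$ for small $\varepsilon$.

Next, for any real $c_i$,
\[
\Bigl(\sum_ic_i\Bigr)^2\leq\sum_iv_i\sum_i\frac{c_i^2}{v_i}\leq\frac12\sum_ic_i^2\|\zeta_i\|^2.
\]
Since $\|\sum c_i(\zeta_i-1)\|^2=\sum c_i^2\|\zeta_i\|^2-(\sum c_i)^2$, all $\tau,\tau'$ satisfy
\[
\|f_\tau-f_{\tau'}\|^2\geq\frac{\varepsilon^2}{2n}\sum_{i:\,\tau_i\neq\tau'_i}F_i.
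\]
Given an estimator $f_n$, let $\tilde\tau$ index a hypothesis nearest to it. Then $\|f_n-f_\tau\|\geq\|f_{\tilde\tau}-f_\tau\|/2$. If $\tau$ is uniformly distributed, the total variation bound implies that each event $\{\tilde\tau_i\neq\tau_i\}$ has probability at least $1/4$. The average risk is therefore at least
\[
\frac{\varepsilon^2}{32n}\sum_iF_i\asymp h^{2s}=R_n.
\]
Finally, the hypotheses have diameter $\lesssim R_n^{1/2}$, so the same argument bounds the average of $\ex\|f_n-f_\tau\|$ from below by a multiple of $R_n^{1/2}$. This is the loss used in \cite{tj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brown}]
We start with the upper bounds. For $\kappa_\omega\leq N^2$ we have $\hat P(\omega)\geq t_n$. The error $\epsilon_\omega=\Psi_\omega-\log\hat P(\omega)$ thus satisfies
\[
\ex\epsilon_\omega^2\leq(nt_n^2)^{-1}\lesssim n^{-1/2}.
\]
By Weyl's law the weights $d_\omega$ in each shell have a sum of order $N^d$. The Cauchy--Schwarz inequality then gives $\langle\hat\rho\rangle_i^2\lesssim N^{-2s-d}$. Consequently,
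\[
\langle\Psi\rangle_i=-\frac{\sigma^2}{2}\langle\kappa\rangle_i-\lambda+D_i,\qquad\ex D_i^2\lesssim N^{-2s-d},\qquad i=1,2.
\]
Since $\langle\kappa\rangle_2-\langle\kappa\rangle_1\geq N^2/4$, it follows that
\[
\ex(\sigma_n^2-\sigma^2)^2\lesssim N^{-2s-d-4},\qquad\ex(\lambda_n-\lambda)^2\lesssim N^{-2s-d}.
\]
Each coefficient of $\rho_n$ with $\kappa_\omega\leq N^2$ therefore has mean square error $\lesssim N^{-2s-d}$, and Parseval's identity gives $\ex\|\rho_n-\rho\|^2\lesssim N^{-2s}$. We pass to $f_n^B$ as in \eqref{normalise} and recall that $N^2\asymp\log n$.

For the lower bounds take $N^2=8\bar\sigma^{-2}\log n$ and
\[
u=\sum_{\kappa_\omega\leq N^2}d_\omega(1+\kappa_\omega/N^2)\phi_\omega.
\]
This function is real and $\bar K$-invariant, with $\int u=1$ and $\|u\|\asymp N^{d/2}$. Write $u=e^{\Delta/N^2}g$, where $\|g\|\lesssim N^{d/2}$, and put $w=e^{\Delta/N^2}|g|$. Then
\[
|u|\leq w,\qquad\int w\lesssim N^{d/2},\qquad\|u\|_s+\|w\|_s\lesssim N^{s+d/2}.
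\]
With $\varepsilon=cN^{-s-d/2}$, consider the two hypotheses
\[
\rho=\frac{\lambda_0+\Lambda}{2}+\varepsilon w,\quad\sigma^2=\frac{\bar\sigma^2}{2},
\qquad\text{and}\qquad
\rho'=\rho+\varepsilon u,\quad\sigma'^2=\sigma^2+\frac{2\varepsilon}{N^2}.
\]
Both satisfy the conditions of the theorem if the constant $c$ is small and $n$ is large. We have $\lambda'-\lambda=\varepsilon$ and $f'-f=\varepsilon(u-f)/\lambda'$. The hypotheses are thus separated by amounts of order $N^{-s-d/2-2}$, $N^{-s-d/2}$ and $N^{-s}$ in $\sigma^2$, $\lambda$ and $f$, respectively.

By construction, the two transforms \eqref{lk2} coincide for $\kappa_\omega\leq N^2$. For other $\omega$ both are at most $e^{-\sigma^2\kappa_\omega/2}$ in modulus. The squared $L^2$ distance between the densities of one observation is therefore at most
\[
4\sum_{\kappa_\omega>N^2}d_\omega e^{-\sigma^2\kappa_\omega}\lesssim e^{-\sigma^2N^2/2}=n^{-2}.
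\]
Both densities are bounded below by $\min p_{\bar\sigma^2/4}>0$. Their $\chi^2$-divergence is thus $O(n^{-2})$, and the total variation distance between the laws of the two samples tends to zero. Le Cam's two-point inequality gives all three lower bounds.
\end{proof}

\end{document}
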